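\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title[Optimal exponent for traveling waves]{The optimal exponent for traveling waves of a fourth order Schr\"odinger equation in the Helmholtz regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$\Delta^2u+\beta\Delta u+iV\cdot\nabla u+\alpha u=|u|^{p-2}u\quad\text{in }\R^N,\ N\ge2,$$
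when the symbol of the linear part changes sign. If its zero set is connected and has positive curvature, we construct $L^p$ solutions decaying like $|x|^{-(N-1)/2}$ for every $p>2N/(N-1)$. This threshold is optimal for small solutions, and for all bounded solutions if $\beta\le0$. For the other parameters with a regular zero set, we obtain solutions for all $p$ above a larger explicit exponent.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{main}
Lu:=\Delta^2u+\beta\Delta u+iV\cdot\nabla u+\alpha u=|u|^{p-2}u\qquad\text{in }\R^N,\ N\ge2,
\end{equation}
where $\alpha,\beta\in\R$, $V=|V|e_1\in\R^N$ and $p>2$. Its solutions are the profiles of traveling waves of the Schr\"odinger equation with mixed dispersion. We have $L=F(D)$ with $D=-i\nabla$, and we write
$$F(\xi)=|\xi|^4-\beta|\xi|^2-V\cdot\xi+\alpha,\qquad M=\{F=0\},\qquad \Theta=(\beta^2-4\alpha)^2-8\beta|V|^2.$$
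We use the following assumptions:
\begin{itemize}
\item (A1) $F$ takes a negative value;
\item (A2) $\nabla F\ne0$ on $M$;
\item (C) $2|\xi|^2>\beta$ for all $\xi\in M$.
\end{itemize}

Casteras and F\"oldes \cite{CF} studied \eqref{main} by the dual method of Ev\'equoz and Weth \cite{EW}, which had been applied to the case $V=0$ in \cite{BCM}. They assume (A1), (A2) and a condition excluding flat points of $M$. Their Theorem 1.1 asserts that there is a nontrivial $L^p$ solution for $p_1<p<2N/(N-4)_+$. Here $p_1=2(N+1)/(N-1)$ if $\Theta\ge0$ and $\beta^2-4\alpha\neq3|V|^{4/3}$, and $p_1=2N/(N-2)$ otherwise.

For $V=0$, Mandel \cite{Man} refined the fixed point argument of Guti\'errez \cite{Gu} and found small solutions for all $p>2+\frac2{N-1}+\frac2{N+1}$. He obtained the decay $|x|^{-(N-1)/2}$ when $p>\frac{3N-1}{N-1}$, and he pointed out that the method extends to other symbols whose zero set has nonvanishing curvature. For the second order Helmholtz equation, polynomial nonlinearities with $p>2(N+1)/(N-1)$ were treated microlocally in \cite{GHSZ}. To our knowledge, smaller exponents have been reached for such autonomous equations only in the radial setting \cite{MMP}, which is not available when $V\ne0$. Our main result is the following.

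\begin{thm}\label{T1}
Assume (A1) and (C).
\begin{itemize}
\item[(i)] Let $p>\frac{2N}{N-1}$. There is $C>0$ such that, for every small $\varepsilon>0$, equation \eqref{main} has a solution with
$$\|u\|_{L^\infty}\ge\varepsilon/C,\qquad |u(x)|\le C\varepsilon(1+|x|)^{-\frac{N-1}2}.$$
It belongs to $W^{4,q}(\R^N)\cap C^{3,\theta}(\R^N)$ for all $\frac{2N}{N-1}<q<\infty$ and $\theta\in(0,1)$, but not to $L^{2N/(N-1)}(\R^N)$.
\item[(ii)] Let $2<p\le\frac{2N}{N-1}$. Every solution $u\in L^p\cap L^\infty$ with $\|u\|_{L^\infty}$ small enough is zero. If $\beta\le0$, no smallness is needed.
\end{itemize}
\end{thm}

Under (A1), condition (C) says that $\Theta>0$ and $M$ is connected, and it implies (A2); see Proposition \ref{geom} and its proof. It holds whenever $\beta\le0$ and $(\alpha,\beta)\ne(0,0)$. For these parameters, therefore, \emph{a nontrivial bounded $L^p$ solution exists in the Helmholtz regime if and only if $p>2N/(N-1)$}. The decay rate in (i) is the one predicted in \cite{CF}.

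Without (C) we prove a weaker statement.

\begin{thm}\label{T2}
Assume (A1) and (A2), and set
$$p_2=\begin{cases}2+\frac2{N-1}+\frac2{N+1}&\text{if }\Theta>0,\\[2pt] 2+\frac4{N-1}+\frac4{N+3}&\text{if }\Theta=0,\\[2pt] \frac{23}4&\text{if }\Theta<0,\ N=2,\\[2pt] 3+\frac1{N-2}&\text{if }\Theta<0,\ N\ge3.\end{cases}$$
For every $p>p_2$, equation \eqref{main} has a nontrivial solution in $W^{4,q}\cap C^{3,\theta}$ for all $q\in[p,\infty)$ and $\theta\in(0,1)$.
\end{thm}

Some comments are in order. Our solutions are small, and we do not claim that they are dual ground states. Theorem \ref{T2} follows Mandel's scheme, its first exponent is his, and we do not know whether it is optimal. The case $\Theta=0$ is that of a flat point. If $\Theta<0$, then $p_2<p_1$ for $N\le4$ and $p_2=p_1$ for $N=5$. For $\Theta<0$ and $N\ge6$ we do not recover the exponents $p\le p_2$ stated in \cite{CF}. However, the resolvent estimate used there fails for these exponents, see Remark \ref{gap}.

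Let us describe the proof of Theorem \ref{T1}(i). Far from the origin, the solution is close to a sum of two waves of size $|x|^{-(N-1)/2}$. The potential $|u|^{p-2}$ is then of short range exactly when $p>2N/(N-1)$. To preserve this structure we need many derivatives, although the nonlinearity may be barely $C^1$. We borrow two ideas: regularity with respect to a module of operators, together with radial point estimates \cite{Mel,HMV,GHSZ}, and the observation of Cazenave and Naumkin \cite{CN} that $|u|^{p-2}u$ is smooth where $u\neq0$.

In our problem the two waves interfere, so that $u$ does vanish. Symmetry allows us to confine the distant zeros to a sequence of spheres in the hyperplane $\{x_1=0\}$. We straighten this sequence by a change of variables. We then use two derivatives across the zeros and many along them, one of the latter being the finite difference from each sphere to the next.

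The paper is organized as follows. Section 2 describes $M$ and introduces the function spaces. Section 3 contains the resolvent estimates. We prove Theorem \ref{T1} in Section 4 and Theorem \ref{T2} in Section 5.

\section{Geometry of $M$ and function spaces}
We write $\xi=(\xi_1,\xi')$ and $S=\{2|\xi|^2=\beta\}$, and we call $\R e_1$ the axis.

\begin{prop}\label{geom}
Assume (A1).
\begin{itemize}
\item[(a)] If (C) holds, then (A2) holds and $M$ is the boundary of the convex body $\{F\le0\}$, with positive principal curvatures.
\item[(b)] If (A2) holds and $\Theta\ge0$, no principal curvature vanishes on $M\setminus S$. If $\Theta>0$, then $M\cap S=\emptyset$. If $\Theta=0$, then $M\cap S$ is one point of the axis, near which $M$ is a graph $\xi_1=c+|V|^{-1}|\xi'|^4+O(|\xi'|^6)$.
\item[(c)] If (A2) holds and $\Theta<0$, then $M\cap S$ is an $(N-2)$-sphere off the axis, on which exactly one principal curvature is nonzero. No principal curvature vanishes on the axis. If $N=2$, the restriction of $F$ to a line never has a fourfold zero.
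\end{itemize}
\end{prop}

\begin{proof}
We have $F=(|\xi|^2-\beta/2)^2+\ell(\xi)$ with $\ell=-V\cdot\xi-(\beta^2-4\alpha)/4$, and
$$F''=(4|\xi|^2-2\beta)I+8\,\xi\otimes\xi.$$
Thus $F''>0$ outside $B=\{2|\xi|^2\le\beta\}$. Moreover $M\cap S=\{\ell=0\}\cap S$, and the sign of $\Theta$ determines the nature of this set.

Under (C), $F$ has a constant sign on $B$. Then $\ell$ has the same sign there, because it is affine, $\ell\le F$, and $\ell=F$ on $S$. Hence $F$ has everywhere the sign of the convex function $(|\xi|^2-\beta/2)_+^2+\ell$, and (a) follows.

Let $\Theta\ge0$ and let $\xi\in M$ lie in the interior of $B$. Then $\ell\le0$ on $B$, so $F\le0$ on $S$. If $F''(\xi)[e,e]=0$ for a unit tangent vector $e$, then $F(\xi+se)=s^3(s-s_0)$. This cannot be nonpositive at both points where the line meets $S$. If $\Theta=0$, the graph is obtained by solving $|V|(\xi_1-c)=(|\xi|^2-\beta/2)^2$. This proves (b).

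The statements on curvatures in (c) follow from the formula for $F''$. Finally, for a unit vector $e\perp\xi$,
$$F(\xi+se)=s^4+(2|\xi|^2-\beta)s^2-sV\cdot e+F(\xi).$$
A fourfold zero forces $\xi\in M\cap S$ and $e\perp V$. For $N=2$ this puts $\xi$ on the axis, which is impossible.
\end{proof}

\begin{rmq}\label{gap}
Part (c) contradicts the second assertion of \cite[Proposition 2.1]{CF} (arXiv version) when $N\ge4$. Suppose that $\Theta<0$ and that $R_+=(L-i0)^{-1}$ maps $L^{p'}$ to $L^p$. Then so does $R_+-R_+^*$, and hence the Fourier extension operator maps $L^2(M)$ to $L^p$. The indicator function of the $\epsilon$-neighborhood of $M\cap S$ has norm $\approx\epsilon^{1/2}$. Its extension has modulus $\gtrsim\epsilon$ on $\{|x_1|\le c\epsilon^{-2},\ |x'|\le c\}$. Therefore $p\ge4$.
\end{rmq}

From here to the end of Section 4 we assume (A1) and (C).

\subsection{Coordinates and the free wave}
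Let $h(x)=\max_{\xi\in M}x\cdot\xi$, and set
$$r=\psi(x)=\tfrac12(h(x)+h(-x)),\qquad\varphi(x)=\tfrac12(h(x)-h(-x)),\qquad\omega=x/|x|.$$
These functions are smooth for $x\ne0$. The points $\xi_\pm(\omega)=\nabla\varphi\pm\nabla\psi$ are the points of $M$ where $\nabla F$ is a positive multiple of $\pm\omega$. We use $(r,\omega)$ as polar coordinates and define the \emph{profile} $u^\sharp$ of a function $u$ by
$$u=r^{-\frac{N-1}2}e^{i\varphi}u^\sharp(r,\omega).$$
We call $u$ \emph{symmetric} if it is invariant under $O(N-1)$, acting on $x'$, and under $\mathcal Cu(x)=\overline{u(-x)}$. Both symmetries commute with $L$. The profile of a symmetric function depends only on $(r,\omega_1)$ and is real when $\omega_1=0$.

Let $u^\circ=\int_Me^{ix\cdot\xi}g(\xi)\,d\sigma(\xi)$, where
$$g(\xi_+(\omega))=(2\pi\psi(\omega))^{-\frac{N-1}2}K^{1/2}\,\frac{1+\omega_1}2$$
and $K$ is the Gauss curvature at $\xi_+(\omega)$. Then $u^\circ$ is symmetric and $Lu^\circ=0$. By stationary phase, with $\theta_0=(N-1)\pi/4$,
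\begin{equation}\label{free}
(u^\circ)^\sharp=\cos(r-\theta_0)+i\omega_1\sin(r-\theta_0)+\sum_\pm e^{\pm ir}b_\pm(r,\omega),
\end{equation}
where $b_\pm$ are symbols of order $-1$ in $r$.

Let $\eta_0>0$ be a small constant depending only on $N$. We fix $r_*\in\theta_0+2\pi\mathbb N$ so large that the last sum in \eqref{free} has $C^1$ norm at most $\eta_0$ on $\{r\ge r_*-1\}$. Constants may depend on $r_*$, except those multiplying $\eta_0$.

Put $r_n=r_*+(n-\frac12)\pi$, $I=[-\frac\pi2,\frac\pi2]$ and $Q=I\times\Sp$. We cut $\{r\ge r_*\}$ into \emph{cells} and associate with $u$ the sequence of functions on $Q$
$$u_n(t,\omega)=(-1)^nu^\sharp(r_n+t,\omega),\qquad n\ge1.$$
Then $\|u_n^\circ-U_*\|_{C^1(Q)}\le\eta_0$, where $U_*=\sin t-i\omega_1\cos t$. Note that
\begin{equation}\label{rho}
|U_*|\approx\rho:=|t|+|\omega_1|.
\end{equation}

\subsection{Letters and their symbols}
On profiles, define
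$$\sS U(r,\omega)=-U(r+\pi,\omega),\qquad\dd=\sS-1.$$
Thus $(\dd u)_n=u_{n+1}-u_n$, and we also write $\dd$ for the difference of any sequence. Let $\chi_0(r)$ be smooth, equal to $0$ for $r\le r_*-\frac18$ and to $1$ for $r\ge r_*$. The \emph{letters} are the operators acting on profiles by
$$Z=\chi_0r\dd,\qquad\Omega_j=-i\chi_0(e_j-\omega_j\omega)\cdot\nabla_\omega\ \ (1\le j\le N),\qquad T_j=\Omega_j\ \ (2\le j\le N).$$
We regard $Z,T_2,\dots,T_N$ as letters of the first type and $\Omega_1,\dots,\Omega_N$ as letters of the second type. The $T_j$ are tangent to $\{\omega_1=0\}$ and span the tangent space of $\Sp$ elsewhere.

Fix $k=2N+4$. A \emph{word} $w$ is a product, possibly empty, of at most $k$ letters of the first type and at most two of the second, in any order. Its length is $|w|$. We set
$$\|u\|_{m,s}=\|\jx^{s-1/2}u\|_{H^m},\qquad\|u\|_{\cH^{m,s}}^2=\sum_w\|wu\|_{m,s}^2,$$
and call the corresponding Hilbert spaces $H^{m,s}$ and $\cH^{m,s}$. Thus $s$ measures the decay of the profile. By \eqref{free}, $u^\circ\in\cH^{m,-\delta}$ for all $m$ and all $\delta>0$.

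For $x\ne0$ we decompose the frequency as
$$\xi=\nabla\varphi+\zeta\nabla\psi+\mu,\qquad\mu\perp x,\quad\zeta=(x\cdot\xi-\varphi)/\psi.$$
In the original variables, $\sS u(x)=-(1+\pi/r)^{\frac{N-1}2}e^{-i\pi\varphi/\psi}u(x+\pi x/\psi)$. Hence, for large $x$, the principal symbols of the letters are
$$\sigma_Z=-r(1+e^{i\pi\zeta}),\qquad\sigma_{\Omega_j}=|x|\mu_j.$$
They vanish on $\Lambda_\pm=\{\xi=\xi_\pm(\omega)\}=\{\zeta=\pm1,\ \mu=0\}$. Let $\sH=\nabla F(\xi)\cdot\nabla_x$.

\begin{prop}\label{symb}
\begin{itemize}
\item[(a)] On $\{F=0\}\setminus(\Lambda_+\cup\Lambda_-)$ we have $|\zeta|<1$ and $\mu\ne0$.
\item[(b)] On $\{F=0\}$ we have $\sH\zeta\ge0$ and $\sH(r\zeta)>0$.
\item[(c)] Near $\Lambda_+$, every letter $X$ satisfies
$$\sH\sigma_X=b_XF+|x|^{-1}\sum_{X'}c_{XX'}\sigma_{X'},$$
where $X'$ runs over the letters of the same type as $X$, and the coefficients are smooth functions of $(\omega,\xi)$. On $\Lambda_+$, $c_{ZZ}=-|\nabla F|$, and all other $c_{XX'}$ vanish except possibly the $c_{T_jZ}$.
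\end{itemize}
\end{prop}

\begin{proof}
Put $z_\pm=r(1\mp\zeta)=h(\pm x)\mp x\cdot\xi$. By strict convexity, on $\{F=0\}$ we have $z_\pm\ge0$,
$$\sH z_+=\nabla F\cdot(\xi_+-\xi)\le0,\qquad\sH z_-=\nabla F\cdot(\xi-\xi_-)\ge0,$$
with equality only on the corresponding set $\Lambda_\pm$. Moreover, the line through $\xi_+$ and $\xi_-$ meets $M$ only at these two points. Since $\zeta=(z_--z_+)/(z_-+z_+)$ and $2r\zeta=z_--z_+$, this gives (a) and (b).

Near $\Lambda_+$ we may use $(\omega,\mu,F)$ as coordinates, so it suffices to prove (c) on $\{F=0\}$. There Taylor's formula gives
$$|\nabla F|\psi(\omega)(1-\zeta)=\tfrac12F''[\mu,\mu]+O(|\mu|^3)=-\sH z_++O(|\mu|^3).$$
Below, $O(\mu)$ denotes a smooth function vanishing at $\mu=0$. We claim that
\begin{equation}\label{ideal}
\mu_i\mu_j=c_{ij}(1-\zeta)+\sum_{l\ge2}O(\mu)\mu_l
\end{equation}
with smooth $c_{ij}$. Only $\mu_1^2$ has to be considered. Where $\omega_1\ne0$ we use $\mu\cdot\omega=0$. Near $\omega_1=0$ we write $1-\zeta=\sum q_{ij}(\omega,\mu)\mu_i\mu_j$, where $q_{11}>0$, and solve for $\mu_1^2$. A partition of unity gives \eqref{ideal}. Consequently,
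$$\sH z_+=(-|\nabla F|+O(\mu))\frac{z_+}{|x|}+\sum_{l\ge2}O(\mu)\mu_l.$$
Now $\sigma_Z/z_+$ is a nonvanishing smooth function of $\zeta$ near $1$, and $\sH\zeta=0$ on $\Lambda_+$. This proves (c) for $Z$.

For fixed $\xi\in M$, the function $a=\sigma_{\Omega_j}(\cdot,\xi)$ is homogeneous of degree one and vanishes at $y=\nabla F(\xi)$. Take $|x|=|y|$. The formulas of Taylor and Euler give $0=a(y)=y\cdot\nabla a(x)+O(|x-y|^2)$, that is, $\sH a=O(|\mu|^2)$. This proves (c) for $\Omega_j$, and, by \eqref{ideal}, for $T_j$.
\end{proof}

Let $\Psi^l$ be the class of operators $\Op(a)$, in the left quantization, with
$$|\partial_x^i\partial_\xi^ja|\le C_{ijm}\jx^{l-|i|}\langle\xi\rangle^{-m}\qquad\text{for all }i,j,m.$$
We use the standard calculus for these symbols \cite{Mel}, \cite[Chapter 18]{Ho}. Both $\chi_0\sS$ and its adjoint have the form $c(x)u(x+b(x))$, where $b,c$ are symbols of order zero. Therefore, if $X$ is a letter and $P\in\Psi^l$, then $XP,PX\in\Psi^{l+1}$ and $[X,P]\in\Psi^l$.

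If instead $P$ is a differential operator whose coefficients are symbols of order zero, then $[X,P]=P_1+P_2\sS$. Here $P_1,P_2$ are of the same kind and order, and are supported in $\operatorname{supp}\chi_0$. On this set, $X\sS=c\,\sS X$ with a symbol $c$ of order zero. It follows that both kinds of operators act on the spaces $\cH^{m,s}$ as they do on $H^{m,s}$. It also follows that, for $A\in L+\Psi^0$,
\begin{equation}\label{comm}
\|[A,w]v\|_{m,s}\le C\sum_{|w'|<|w|}\|w'v\|_{m+4,s}.
\end{equation}
Induction on $|w|$ in $Awv=wAv+[A,w]v$ now gives the following principle.
\begin{itemize}
\item[(I)] If $A$ satisfies \eqref{comm}, is injective on $\mathcal S'$, and is an isomorphism $H^{m+4,s}\to H^{m,s}$, then $A^{-1}:\cH^{m,s}\to\cH^{m+4,s}$ is bounded.
\end{itemize}

\subsection{Norms on the cells}
For a sequence $a$ in a normed space, put $|a|_s^2=\sum_nn^{2s-1}\|a_n\|^2$. Define, with norms in $L^2(Q)$,
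$$[u]_{m,s}=\sum\big|n^l\partial_t^i(n^{-1}\Omega)^jw\,\dd^lu_n\big|_s,$$
where $i+|j|\le m$, $w$ does not contain $Z$, and $Z^lw$ is a word. On the cells $Z$ commutes with the other letters, and $Z^l=r^l\dd^l+\sum_{j\le l}c_{lj}(r)\dd^j$ with polynomials $c_{lj}$ of degree at most $\min(j,l-1)$. Hence $[u]_{m,s}\le C\|u\|_{\cH^{m,s}}$. The converse holds if $u$ is supported in the parts $|t|\le1$ of the cells. For general $u$,
\begin{equation}\label{layer}
\|u\|_{\cH^{0,s}}\le C\big([u]_{0,s}+\|u\|_{L^2(r<r_*)}+\|u\|_{H^{k+2}(r_*-1/8<r<r_*)}\big).
\end{equation}

We use two elementary tools. Averaging over dyadic blocks gives
\begin{equation}\label{sob}
\sup_nn^s\|a_n\|\le C(|a|_s+|n\dd a|_s).
\end{equation}
Next, let $a(y)$ be the polynomial of degree at most $l$ with $a(j)=a_{n+j}$ for $0\le j\le l$. Then
\begin{equation}\label{chain}
\dd^l[G(a)]_n=\int_{[0,1]^l}\partial_y^l[G(a(y))]\big|_{y=y_1+\dots+y_l}\,dy_1\cdots dy_l.
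\end{equation}
For $y\in[0,l]$, $\partial_y^ja(y)$ is a combination of the $\dd^ja_{n+i}$, $0\le i\le l-j$, with bounded coefficients. When $j=0$ these coefficients have sum $1$. Differences thus obey the usual chain rule. In the products that arise, at most one factor carries $k$ letters of the first type, and the other factors are controlled for each $n$ by \eqref{sob}.

\section{Resolvent estimates}
We recall the limiting absorption principle of Agmon and H\"ormander \cite[Chapter 14]{Ho}. Since $\nabla F\ne0$ on $M$, the operators $R_\pm=(L\mp i0)^{-1}$ are bounded from $H^{0,1+\delta}$ to $H^{4,-\delta}$ for every $\delta>0$.

\begin{prop}\label{res}
Let $0<\delta<1/2$. There is a real-linear right inverse $\mathfrak R$ of $L$ which preserves symmetric functions and is bounded from $\cH^{m,1+\delta}$ to $\cH^{m+4,-\delta}$ for every integer $m\ge0$.
\end{prop}

\begin{proof}
For a small $\tau>0$, chosen at the end, let
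$$\Gamma_\tau=\{(x,\xi):|F(\xi)|\le\tau,\ \angle(x,\nabla F(\xi))\le\tau\}.$$
Let $\Pi_+\in\Psi^0$ be the right quantization of a symbol supported in $\Gamma_\tau$ and equal to $1$ on $\Gamma_{\tau/2}$ for large $x$. Set $\Pi_-=\mathcal C\Pi_+\mathcal C$. Let $\chi_1\in C_c^\infty(\R)$ be real, equal to $1$ near $0$, and with support small in terms of $\tau$. Define
$$\mathfrak R=\frac{1-\chi_1(L)}L+R_+\chi_1(L)(1-\Pi_+-\Pi_-)+R_+\chi_1(L)\Pi_++R_-\chi_1(L)\Pi_-.$$
The symmetries are bounded on our spaces, so it suffices to estimate this operator and then to average it over the symmetry group. The fourth term is conjugate to the third by $\mathcal C$.

The first term equals $(L+i\chi_2(L))^{-1}(1-\chi_1(L))$, where $\chi_2\ge0$, $\chi_2(0)=1$ and $\operatorname{supp}\chi_2\subset\{\chi_1=1\}$. It is bounded by (I).

The other terms have their spectrum in a fixed ball. We may therefore insert frequency cutoffs, at the cost of operators with Schwartz kernels. This allows us to treat the letters as elements of $\Psi^1$, to treat $L$ as an element of $\Psi^0$, and to estimate only the $\cH^{0,-\delta}$ norm. We write $\|f\|$ for the norm in $\cH^{0,1+\delta}$.

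\emph{The second term.} By Proposition \ref{symb}(a), the operator $\sum_jZ^k\Omega_j^2$ is elliptic of order $k+2$ on the microsupport of $\chi_1(L)(1-\Pi_+-\Pi_-)$. So $f_0=\chi_1(L)(1-\Pi_+-\Pi_-)f$ satisfies $\|f_0\|_{0,k+3+\delta}\le C\|f\|$.

Consider the operators
$$x_iL\qquad\text{and}\qquad x_i\partial_jF(D)-x_j\partial_iF(D).$$
On the Fourier side they are first order operators whose vector fields $Y$ satisfy $YF=cF$ with a smooth $c$. Hence $Y(F-i0)^{-1}=-c(F-i0)^{-1}$. Any product of at most $k+2$ of them, applied to $R_+f_0$, is thus bounded in $H^{0,-\delta}$ by $C\|f\|$.

Their symbols, divided by $|x|$, have the zero set $\Lambda_+\cup\Lambda_-$ in $\Sp\times\R^N$, and their differentials have rank $N$ there. Every letter is therefore a combination of these operators and the identity, with coefficients in $\Psi^0$. This gives $\|R_+f_0\|_{\cH^{0,-\delta}}\le C\|f\|$.

\emph{The third term.} Let $g=\chi_1(L)\Pi_+f$ and $u=R_+g=i\int_0^\infty e^{-itL}g\,dt$. By truncation we may assume that $f$ has compact support. Then $g\in\mathcal S$, and the previous step shows that $u\in\cH^{0,-\delta'}$ for all $\delta'>0$.

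Let $E\in\Psi^l$ have a symbol vanishing on $\Gamma_{2\tau}$. On the support of the amplitude in the kernel of $Ee^{-itL}\chi_1(L)\Pi_+$, we have
$$|x-y-t\nabla F(\xi)|\ge c_\tau(|x|+|y|+t).$$
Integration by parts in $\xi$ shows that each Schwartz seminorm of $Eu$ is at most $C\|f\|$.

We now bound $\|wu\|_{0,-\delta}$ by induction on $l=|w|$, the case $l=0$ being known. Let $\mathsf E$ denote any quantity bounded by $C_\tau\|f\|$ and by multiples of the norms of shorter words. Let $P\in\Psi^0$ have the homogeneous principal symbol $c(\omega,\xi)$, and put $c_+(\omega)=c(\omega,\xi_+(\omega))$. Split $c-c_+$ into a part supported in $\Gamma_{3\tau}$, which is $O(\tau)$, and a part vanishing near $\Gamma_{2\tau}$. We obtain
\begin{equation}\label{freeze}
\|Pwu-c_+wu\|_{0,-\delta}\le C_P\tau\|wu\|_{0,-\delta}+\mathsf E,
\end{equation}
with $C_P$ independent of $\tau$. Here we used that $\|wu\|_{0,-\delta-1}$ is controlled by a shorter word.

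By Proposition \ref{symb}(c),
$$i[L,X]=B_XL+\jx^{-1}\sum_{X'}C_{XX'}X'\mod\Psi^{-1},$$
up to an operator whose symbol vanishes in a fixed neighborhood of $\Lambda_+$. The operators $B_X,C_{XX'}\in\Psi^0$ have the principal symbols $b_X,c_{XX'}$ there. Commuting $L$ through a word gives
\begin{equation}\label{system}
iLwu=\jx^{-1}\sum_{|w'|=l}C_{ww'}w'u+G_w,\qquad\|G_w\|_{0,1-\delta}\le\mathsf E.
\end{equation}
Indeed, $G_w$ consists of terms $\Psi^0w'g$, terms $\Psi^{-1}w'u$ with $|w'|<l$, and terms $Eu$ as above. All the $w'$ are words, because a letter is only ever replaced by one of the same type.

On $\Lambda_+$, the symbol of the matrix $(C_{ww'})$ has the diagonal entries $-z(w)|\nabla F|\le0$, where $z(w)$ counts the letters $Z$ in $w$. Its other entries vanish unless $z(w')=z(w)+1$. For the vector $\mathbf v=(\lambda^{z(w)}wu)_{|w|=l}$, these other entries become $O(1/\lambda)$.

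Put $W=\jx^{-2\delta}$. Since $\mathbf v\in H^{m,-\delta'}$ for all $m$ and all $\delta'>0$, a cutoff argument justifies the identity
$$-\tfrac12\langle i[L,W]\mathbf v,\mathbf v\rangle=\operatorname{Re}\langle iL\mathbf v,W\mathbf v\rangle.$$
The operator on the left has the principal symbol $\delta|x|^{-1-2\delta}\omega\cdot\nabla F$, and $\omega\cdot\nabla F=|\nabla F|$ on $\Lambda_+$. Using \eqref{freeze} on both sides and \eqref{system} on the right, we find
$$\big(\delta\min_M|\nabla F|-C/\lambda-C_\lambda\tau\big)\|\mathbf v\|_{0,-\delta}^2\le\mathsf E\,\|\mathbf v\|_{0,-\delta}.$$
We choose first $\lambda$ large and then $\tau$ small. This closes the induction.
\end{proof}

The weight $-\delta$ allows a slight growth of the profile. The next result recovers uniform bounds. For symmetric $v$, we denote by $\underline v_n(t)\in\R$ the value of $v_n$ at $\omega_1=0$.

We first note a consequence of the Sobolev embedding. For symmetric $v$ and $m\ge4$,
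\begin{equation}\label{holder}
|v_n|_s+|n\dd v_n|_s\le C[v]_{m,s}\qquad\text{with norms in }C^{1,1/2}(Q).
\end{equation}
On $\{|\omega_1|\le\frac12\}$ there are only the two variables $(t,\omega_1)$, and we control $\partial_t^i\partial_{\omega_1}^j$ for $i,j\le2$. On $\{|\omega_1|\ge\frac14\}$ we control all angular derivatives of order at most $k-1$.

\begin{prop}\label{unif}
Let $0<\nu\le\frac12$ and $\delta=\nu/(k+2)$. For symmetric $v$,
$$\sup_n\big(\|v_n\|_{C^1(Q)}+\|\underline v_n\|_{C^k(I)}\big)+\sum_{l=1}^k|n^l\dd^l\underline v|_0\le C\big(\|v\|_{\cH^{4k,-\delta}}+\|Lv\|_{\cH^{0,1+\nu}}\big),$$
where the last sum is taken with norms in $C^k(I)$.
\end{prop}

\begin{proof}
We may assume that the bracket on the right equals $1$. On profiles, $D_{x_j}$ acts as $\partial_j\varphi+\partial_j\psi D_r$ plus $r^{-1}$ times a first order operator on the sphere. Hence $L$ acts as
\begin{equation}\label{polar}
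p_0(D_r)+p_1(D_r)r^{-1}+r^{-2}\mathcal P,\qquad p_0(\zeta)=F(\nabla\varphi+\zeta\nabla\psi).
\end{equation}
Here $p_1$ is a cubic polynomial whose coefficients are first order operators on the sphere. The operator $\mathcal P$ is a sum of terms $r^{-j}AD_r^i$ with $i+j\le2$, where $A$ has order at most $j+2$ on the sphere.

The only real zeros of $p_0$ are $\pm1$, and they are simple. We claim that $p_1(\pm1)=0$. The field $Y=\nabla F(\nabla h)$ is radial and homogeneous of degree zero. So every function $a$ homogeneous of degree $-\frac{N-1}2$ solves the transport equation $Y\cdot\nabla a+\frac12(\operatorname{div}Y)a=0$. This gives $L(e^{ih}a)=O(|x|^{-\frac{N-1}2-2})$, that is, $p_1(1)=0$. The case of $-1$ is the same.

For fixed $\omega$, the function $\mathfrak m=-(1+e^{i\pi\zeta})/p_0$ and the coefficients of $p_1/p_0$ therefore have bounded derivatives of all orders. As Fourier multipliers in $r$, they are bounded on polynomially weighted $L^2(\R)$, uniformly in $\omega$.

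Let $U$ be $v^\sharp$ cut off to $r>r_*$, and let $G$ be the result of applying \eqref{polar} to $U$. Since $\dd=\mathfrak m(D_r)p_0(D_r)$, we have
$$\dd U=\mathfrak m(D_r)(G-r^{-2}\mathcal PU)-(p_1/p_0)(D_r)\,\dd(r^{-1}U).$$
Apply $\dd^{l-1}$, where $1\le l\le k$. The term with $G$ decays like $r^{-l-\nu}$ in the mean square sense, and the other terms like $r^{-l-1+\delta}$. Thus $|n^l\dd^lv_n|_\nu\le C$ in $L^2(Q)$.

We interpolate this with the bounds of weight $-\delta$, using \eqref{holder} and the inequalities
$$\|W\|_{C^1}\le C\|W\|_{L^2}^{\frac1{N+3}}\|W\|_{C^{1,1/2}}^{\frac{N+2}{N+3}},\qquad\|\underline W\|_{C^k}\le C\|W\|_{L^2}^{1/2}\|W\|_{H^{2k+2}(I;H^2(\Sp))}^{1/2}.$$
Since $\nu>(N+2)\delta$, there is $s>0$ such that $|n\dd v_n|_s\le C$ in $C^1(Q)$ and $|n^l\dd^l\underline v|_s\le C$ in $C^k(I)$. In particular the differences are summable in these norms, which gives the uniform bounds.
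\end{proof}

\section{Application to the nonlinear equation}
We write $\sigma=p-2$ and $\cN(z)=|z|^\sigma z$. Fix $c_*>-\min F$, and fix $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$.

\subsection{Straightening the zeros}
We consider real sequences $\gamma$ such that
\begin{equation}\label{gam}
\sup_n|\gamma_n|\le C\eta_0,\qquad\sum_{l=1}^k|n^l\dd^l\gamma|_0\le C.
\end{equation}
Define $\Phi u=u$ for $r\le r_*$, and
$$(\Phi u)_n(t,\omega)=u_n(t+\gamma_n\chi(t),\omega).$$
For small $\eta_0$, the map $t\mapsto t+\gamma_n\chi(t)$ is a diffeomorphism of $I$, and its inverse is a smooth function of $(t,\gamma_n)$.

\begin{prop}\label{str}
Uniformly in $\gamma$ satisfying \eqref{gam}, the operators $\Phi^{\pm1}$ are bounded from $\cH^{m+k,s}$ to $\cH^{m,s}$. Moreover, $A=\Phi(L+c_*)\Phi^{-1}$ has an inverse which is bounded from $\cH^{m,s}$ to $\cH^{m+4,s}$.
\end{prop}

\begin{proof}
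The function $\Phi^{\pm1}u-u$ is supported in the parts $|t|\le\frac12$ of the cells, so it suffices to estimate $[\Phi^{\pm1}u]_{m,s}$. Apply \eqref{chain} to the pair $(u_n,\gamma_n)$. Each resulting term is a product of factors $n^{j}\dd^{j}\gamma$, a bounded function, and one factor $n^{j_0}\dd^{j_0}wu_n$. The last factor carries at most $k$ additional $t$-derivatives and is composed with a diffeomorphism. By \eqref{sob}, the factors involving $\gamma$ are bounded unless one of them has $j=k$. In that case $j_0=0$ and $w$ has no letter of the first type, and we apply \eqref{sob} to the factor involving $u$ instead.

Next, $A$ is injective on $\mathcal S'$ and is an isomorphism $H^{m+4,s}\to H^{m,s}$, because $L+c_*$ has these properties. By \eqref{polar}, $A=L+c_*+\sum_ic_iP_i$. The $P_i$ are fixed differential operators of order at most four whose coefficients are symbols of order zero. On the $n$-th cell, $c_i$ is a smooth function of $(t,\gamma_n,1/n)$ supported in $|t|\le\frac12$.

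The commutator $[c_i,w]g$ is a sum of terms $n^j\dd^jc_i$, with $j\ge1$, times shifts of $n^{j'}\dd^{j'}w'g$, where $Z^{j'}w'$ is shorter than $w$. As before, the first factor is bounded unless $j=k$. If $j=k$, we use \eqref{sob} for the second factor, which only involves the shorter word $Zw'$. Thus $A$ satisfies \eqref{comm}, and (I) applies.
\end{proof}

\begin{prop}\label{nonlin}
Let $U$ be symmetric, with $[U]_{4,-\delta}\le C$, $\|U_n-U_*\|_{C^1(Q)}\le C\eta_0$ and $\underline U_n(0)=0$ for all $n$. Then the sequence $\cN(U_n)$ is bounded in the norm $[\,\cdot\,]_{0,-(k+2)\delta}$.
\end{prop}

\begin{proof}
We use \eqref{chain}. The interpolant $W_0=U(y)$ is $C\eta_0$-close to $U_*$ in $C^1$ and vanishes where $U_*$ does. For small $\eta_0$, \eqref{rho} therefore gives $|W_0|\approx\rho$.

On $\{|\omega_1|\ge\frac14\}$, all derivatives of $\cN$ are bounded at $W_0$. We have to estimate products of at most $k+2$ factors, and all but one of them carry at most $N+3$ letters. These are $O(n^\delta)$ uniformly, by \eqref{sob} and the Sobolev embedding, since $(N+3)+1+N\le k$. The remaining factor is estimated in $L^2$.

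On $\{|\omega_1|\le\frac12\}$ we work in the variables $(t,\omega_1)$ and write $\partial=\partial_{\omega_1}$. There, $T_j$ and $\Omega_j$ are smooth multiples of $\omega_1\partial$ and $\partial$ respectively. Conversely, $\omega_1\partial$ is a combination of the $T_j$, and $\partial$ is a multiple of $\Omega_1$. So we must estimate $\partial^bn^l\dd^l(\omega_1\partial)^a\cN(U_n)$ for $b\le2$ and $l+a\le k$. This is an average of sums of terms
$$\partial^b\big(\cN^{(j)}(W_0)[W_1,\dots,W_j]\big),\qquad W_i=n^{l_i}\partial_y^{l_i}(\omega_1\partial)^{a_i}U(y),$$
with $j\le k$ and $\sum(l_i+a_i)\le k$.

Put $\|W\|_*=\sum_{i,b\le2}\|\partial_t^i\partial^bW\|_{L^2}$, which dominates the $C^1$ norm. The essential point is that every $W_i$ vanishes at $(0,0)$, so that $|W_i|\le C\rho\|W_i\|_*$. Since $|\cN^{(j)}(z)|\le C|z|^{1+\sigma-j}$, each term is at most
$$C\rho^{\sigma-1}\prod_{i=0}^j\|W_i\|_*+C\sum_{i=0}^j|\partial^2W_i|\prod_{i'\ne i}\|W_{i'}\|_*.$$
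The term and its first derivative are bounded before the last differentiation, so no mass appears at the origin. As $\rho^{\sigma-1}$ is square integrable in two variables, the $L^2$ norm is at most $C\prod_{i=0}^j\|W_i\|_*$. Each factor has a bounded $|\cdot|_{-\delta}$ norm, and all but at most one are $O(n^\delta)$ by \eqref{sob}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Since $\frac{(N-1)\sigma}2>1$, we can choose $\nu\in(0,\frac12]$ with $\frac{(N-1)\sigma}2\ge1+2\nu$. Put $\delta=\nu/(k+2)$. We solve $Lu=\varepsilon^\sigma\cN(u)$; then $\varepsilon u$ solves \eqref{main}.

Let $\cA_0=\{r<r_*+\frac34\}$ and $\cA_j=\{|r-r_*|<\frac14+2^{-j-1}\}$ for $j\ge1$. For a small $\eta>0$, let $\mathcal B$ be the set of pairs $(v^1,v^2)$ of symmetric functions with
\begin{equation}\label{ball}
\|v^1\|_{\cH^{4k,-\delta}}+\|Lv^1\|_{\cH^{0,1+\nu}}+\|v^2\|_{\cH^{4,1}}+\sum_{j=0}^{k+2}\|v^1+v^2\|_{W^{j,\infty}(\cA_j)}\le\eta.
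\end{equation}
This set is convex, and it is compact in $L^2(\jx^{-4}dx)^2$.

\emph{Step 1: the choice of $\gamma$.} Let $(v^1,v^2)\in\mathcal B$. By Proposition \ref{unif} and \eqref{holder}, we can fix $\eta$ so that $\|v_n^1\|_{C^1}+\|v_n^2\|_{C^1}\le\eta_0$ for all $n$. The real function
$$G_n(t)=\underline u_n^\circ(t)+\underline v_n^1(t)+\underline v_n^2(0)$$
is $2\eta_0$-close to $\sin t$ in $C^1$. It has a unique zero $\gamma_n\in[-1,1]$, and $|\gamma_n|\le C\eta_0$.

By \eqref{free}, Proposition \ref{unif} and the bound on $v^2$, the $G_n$ are bounded in $C^k(I)$ and $|n^l\dd^lG|_0\le C$ for $1\le l\le k$. We apply \eqref{chain} to the zero of the interpolant $G(y,t)$. By implicit differentiation, its $l$-th derivative is a sum of products of factors $\partial_y^j\partial_t^iG$, divided by powers of $\partial_tG$. In each product the orders $j$ add up to $l$, and $i\le k$. With \eqref{sob}, this proves \eqref{gam}.

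\emph{Step 2: the nonlinear term.} Set
$$u=u^\circ+v^1+\Phi^{-1}v^2,\qquad U=\Phi u=\Phi(u^\circ+v^1)+v^2,\qquad f=\varepsilon^\sigma\Phi\cN(u).$$
By the choice of $\gamma$ and Proposition \ref{str}, $U$ satisfies the assumptions of Proposition \ref{nonlin}. We have
$$f_n=\varepsilon^\sigma(r_n+t+\gamma_n\chi(t))^{-\frac{(N-1)\sigma}2}\cN(U_n).$$
Since $\frac{(N-1)\sigma}2-(k+2)\delta\ge1+\nu$, Proposition \ref{nonlin} and the product rule give $[f]_{0,1+\nu}\le C\varepsilon^\sigma$.

On $\{r<r_*+1\}$, $\Phi$ is the identity and $u$ is bounded. On $\cA_1$, $u$ is bounded away from zero by \eqref{free}, after decreasing $\eta$ if necessary. Hence $\|f\|_{W^{j,\infty}(\cA_j)}\le C\varepsilon^\sigma$ for $j\le k+2$. By \eqref{layer}, $\|f\|_{\cH^{0,1+\nu}}\le C\varepsilon^\sigma$.

\emph{Step 3: the fixed point.} With $A$ as in Proposition \ref{str}, define
$$\tilde v^2=\sum_{j=1}^{2k}c_*^{j-1}A^{-j}f,\qquad\tilde v^1=\mathfrak R\,\Phi^{-1}\big(c_*^{2k}A^{-2k}f\big).$$
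These functions are symmetric. Since $(A-c_*)\tilde v^2=f-c_*^{2k}A^{-2k}f$, we have
\begin{equation}\label{iter}
L(\tilde v^1+\Phi^{-1}\tilde v^2)=\varepsilon^\sigma\cN(u).
\end{equation}
By Proposition \ref{str}, $\Phi^{-1}A^{-2k}f$ has norm $O(\varepsilon^\sigma)$ in $\cH^{7k,1+\nu}$. With Proposition \ref{res}, it follows that the first three terms of \eqref{ball} are $O(\varepsilon^\sigma)$ for the new pair.

On $\{r<r_*+1\}$, \eqref{iter} reads $L(\tilde v^1+\tilde v^2)=f$. Interior elliptic estimates bound $\tilde v^1+\tilde v^2$ in $L^\infty(\cA_0)$ by the supremum of $|f|$ on this set and a local $L^2$ norm. They also bound it in $W^{j+1,\infty}(\cA_{j+1})$ by $\|f\|_{W^{j,\infty}(\cA_j)}$ and a local $L^2$ norm. So the last term of \eqref{ball} is $O(\varepsilon^\sigma)$ as well. For small $\varepsilon$ we have defined a map of $\mathcal B$ into itself.

This map is continuous. Indeed, convergence in $\mathcal B$ implies uniform convergence on each cell. Hence each $\gamma_n$ converges, and the functions $\cN(u)$ converge in $L^2_{\rm loc}$ while remaining uniformly bounded. Since $\Phi^{-1}A^{-j}f=\varepsilon^\sigma(L+c_*)^{-j}\cN(u)$ and $\mathfrak R$ is weakly continuous, the images converge as distributions, and therefore in the compact set $\mathcal B$.

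Schauder's theorem provides a fixed point, and by \eqref{iter} the corresponding $u$ solves $Lu=\varepsilon^\sigma\cN(u)$. It is bounded on $\cA_0$ and satisfies $\|u_n-U_*\|_{C^1}\le C\eta_0$ for all $n$. This gives the upper and lower bounds, and shows that $u\notin L^{2N/(N-1)}$. Finally, $(L+c_*)u\in L^q$ for every $q>\frac{2N}{N-1}$. So $u\in W^{4,q}$ by the Mikhlin theorem, and $u\in C^{3,\theta}$ by the Sobolev embedding.
\end{proof}

\subsection{Nonexistence}
The argument combines a Morawetz type estimate with a Pohozaev identity.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
As above, $u\in W^{4,q}$ for all $q\in[p,\infty)$. Let $\chi_n$ be a standard cutoff at scale $n$, and put $u^n=\chi_nu$ and $e^n=[L,\chi_n]u$. Since $N(1-2/p)\le1$, H\"older's inequality gives
\begin{equation}\label{small}
\|u^n\|_{H^1}=O(n^{1/2}),\qquad\|e^n\|_{L^2}=o(n^{-1/2}).
\end{equation}
Let $X$ and $c$ be real, smooth and bounded together with their derivatives, and let $B=\frac12(X\cdot D+D\cdot X)+c$. From $Lu^n=\chi_n\cN(u)+e^n$ we get, as $n\to\infty$,
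\begin{equation}\label{vir}
\langle i[L,B]u^n,u^n\rangle=2\operatorname{Im}\langle Lu^n,Bu^n\rangle=\Big(1-\frac2p\Big)\int\operatorname{div}(\chi_n^2X)|u|^p+o(1).
\end{equation}

We first show that $u\in L^2$. For $R\ge1$, take $X\cdot\xi+c=\chi_0(r)a(r)\zeta$ with $a(r)=Rr/(R+r)$. The integral in \eqref{vir} is bounded uniformly in $n$ and $R$. Put $m=R/(R+\jx)$. For $\xi\in M$ and $r\ge r_*$, Proposition \ref{symb}(b) gives
$$\sH(a\zeta)=(a-ra')\sH\zeta+a'\sH(r\zeta)\ge c_0m^2.$$
All constants here and below are independent of $R$. The remaining terms in the symbol of $i[L,B]$ are $O(m/\jx)$ on $\R^N\times M$. So, for large $C_1$, the left symbol $q$ of $i[L,B]-c_0m^2+C_1m/\jx$ has a nonnegative real part there.

Let $\pi$ be the nearest point projection onto $M$, and write
$$q=q_0+q_1F,\qquad q_0=\chi_1(F(\xi))\,q(x,\pi(\xi)),$$
with $\chi_1\ge0$ as in Section 3. The symbols $q_1$ are bounded in $S^0_{1,0}$, so the operators $\Op(q_1)$ are uniformly bounded on $L^{p'}$ and on $L^2$. By \eqref{small},
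$$|\langle\Op(q_1)Lu^n,u^n\rangle|\le C+o(1).$$
Moreover, $\operatorname{Re}q_0\ge0$ and $|\partial_x^i\partial_\xi^jq_0|\le C_{ij}m\jx^{-|i|}$. The sharp G\aa rding inequality \cite[Theorem 18.6.7]{Ho} for the metric $\jx^{-2}dx^2+d\xi^2$ therefore gives
$$\operatorname{Re}\langle\Op(q_0)u^n,u^n\rangle\ge-C\int m\jx^{-1}|u^n|^2.$$
Altogether,
$$c_0\int m^2|u^n|^2\le C+C\int m\jx^{-1}|u^n|^2+o(1).$$
On the right, the region $|x|>R$ contributes at most $CR\int_{|x|>R}|x|^{-2}|u|^2\le C$, by \eqref{small}. For a large fixed $R_0$, the region $R_0<|x|<R$ is absorbed by the left side. Letting $n\to\infty$ and then $R\to\infty$, we obtain $u\in L^2$, and hence $u\in H^4$.

Now fix $\xi_0$ with $F(\xi_0)<0$. Apply \eqref{vir} with $X=\chi_Rx$ and $c=-X\cdot\xi_0$, and let $n\to\infty$ and then $R\to\infty$. With the unitary Fourier transform,
\begin{equation}\label{poh}
\int(\xi-\xi_0)\cdot\nabla F\,|\hat u|^2=N\Big(1-\frac2p\Big)\|u\|_p^p\le\|u\|_p^p=\int F|\hat u|^2.
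\end{equation}
If $\beta\le0$, then $F$ is convex, so $(\xi-\xi_0)\cdot\nabla F-F\ge-F(\xi_0)>0$ and $u=0$.

In general, $(\xi-\xi_0)\cdot\nabla F>0$ on $M$, so that $(\xi-\xi_0)\cdot\nabla F+CF^2\ge c>0$ on $\R^N$. Then \eqref{poh} gives $c\|u\|_2^2\le(\|u\|_\infty^\sigma+C\|u\|_\infty^{2\sigma})\|u\|_2^2$. Thus $u=0$ if $\|u\|_\infty$ is small.
\end{proof}

\section{The remaining parameters}
We now assume only (A1) and (A2). Let $R_\pm^0$ be the part of $R_\pm$ obtained by a smooth, axially symmetric frequency cutoff to a small neighborhood of $M$. The rest of $R_\pm$ is the convolution with an integrable kernel. The use of symmetry in part (b) below is in the spirit of \cite{WY}.

\begin{prop}\label{lp}
\begin{itemize}
\item[(a)] Let $\kappa=\frac{N-1}2$ if $\Theta>0$, $\kappa=\frac{N-1}4$ if $\Theta=0$, and $\kappa=\frac13$ if $\Theta<0$ and $N=2$. Then $R^0_\pm:L^a\to L^b$ is bounded if $a',b>2+\frac1\kappa$ and $\frac1a-\frac1b>\frac1{\kappa+1}$.
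\item[(b)] Let $\Theta<0$ and $N\ge3$. Then $R_\pm^0:L^a\to L^b$ is bounded on $O(N-1)$-invariant functions if $a',b>\frac{2(N-1)}{N-2}$ and $\frac1a-\frac1b>\frac12$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We follow the dyadic method of \cite{Gu}. Locally, after a rotation, $M$ is a graph $\xi_1=\phi(\xi')$. Up to a $C_c^\infty$ multiplier, the kernel is then
\begin{equation}\label{ker}
1_{\{\pm x_1>0\}}\int e^{i(x'\cdot\xi'+x_1\phi(\xi'))}\chi(\xi')\,d\xi',\qquad0\le\chi\in C_c^\infty.
\end{equation}
By Proposition \ref{geom}, the integral is $O(\jx^{-\kappa})$. This is stationary phase at nondegenerate points, and van der Corput's lemma at the inflection points when $N=2$. At a flat point, a dyadic decomposition in $|\xi'|$ and stationary phase give the bound
$$C\sum_j2^{-j(N-1)}(1+2^{-4j}|x_1|)^{-\frac{N-1}2}\le C|x_1|^{-\frac{N-1}4}.$$
By Greenleaf's theorem \cite{Gr}, this decay implies the restriction estimate from $L^{q'}(\R^N)$ to $L^2(\chi\,d\xi')$ on the graph and on its translates, for $q=2+2/\kappa$.

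Cut \eqref{ker} smoothly to $|x_1|\approx2^j$, $j\ge1$; the remaining piece is harmless. The $j$-th piece has norm $O(2^{-j\kappa})$ from $L^1$ to $L^\infty$. Its multiplier is $2^j\Xi(2^j(\xi_1-\phi))\chi$ with $\Xi\in\mathcal S$, so it has norm $O(2^{j/2})$ from $L^{q'}$ to $L^2$. By interpolation, the pieces are summable at $(\frac1a,\frac1b)=(1-\frac\theta q,\frac\theta2)$ for $\theta<\frac{2\kappa}{2\kappa+1}$. Duality, convexity and Bernstein's inequality give the stated range.

(b) Near the axis, the argument of (a) applies with $\kappa=\frac{N-1}2$ and gives a larger range. Away from the axis, put $\varrho=|\xi'|$ and $\mathsf w(x')=\langle x'\rangle^{-\frac{N-2}2}$. Note that $\mathsf w\in L^{a'}\cap L^b(\R^{N-1})$. On radial functions of $x'$, a multiplier $\mathfrak m(\varrho)$ has the kernel
$$c\int\mathsf j(\varrho|x'|)\,\mathsf j(\varrho|y'|)\,\mathfrak m(\varrho)\varrho^{N-2}d\varrho,$$
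where $\mathsf j(z)=\sum_\pm e^{\pm iz}a_\pm(z)$ with symbols $a_\pm$ of order $-\frac{N-2}2$.

Away from $S$ we have $\partial_\varrho F\ne0$. For fixed $\xi_1$, the multiplier is then a smooth cutoff divided by $\varrho-\varrho(\xi_1)\mp i0$. The Fourier transform of such a distribution is bounded by the $C^1$ norm of its numerator, so the kernel is $O(\mathsf w(x')\mathsf w(y'))$. Plancherel's theorem and Bernstein's inequality in $x_1$, followed by H\"older's inequality in $x'$, give the estimate.

Near $M\cap S$ we have $\xi_1=\phi(\varrho)$ with $\phi''\ne0$. By \eqref{ker} and van der Corput's lemma, the kernel on invariant functions is $O(\langle x_1-y_1\rangle^{-1/2}\mathsf w(x')\mathsf w(y'))$. We conclude by H\"older's inequality in $x'$ and Young's inequality in $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In case (a) of Proposition \ref{lp} we have $p_2=2+\frac1\kappa+\frac1{\kappa+1}$. We take $b$ slightly larger than $2+\frac1\kappa$, and $\frac1a$ slightly larger than $\frac1b+\frac1{\kappa+1}$. In case (b) we take $b$ slightly larger than $\frac{2(N-1)}{N-2}$, and $a'$ slightly larger than $2(N-1)$. In both cases the pair $(a,b)$ is admissible, and $p>p_2$ allows us to arrange that $b<p$ and $a(p-1)\ge b$.

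Let $Y$ be the space of $O(N-1)$-invariant functions in $L^b\cap L^\infty$. Then $\cN$ maps $Y$ to $L^a\cap L^\infty$, and Proposition \ref{lp} with Bernstein's inequality gives
$$\|R_+(\cN(u)-\cN(v))\|_Y\le C(\|u\|_Y+\|v\|_Y)^\sigma\|u-v\|_Y.$$
The function $u^\circ=(R_+-R_-)e^{-|x|^2}$ is a nonzero element of $Y$ with $Lu^\circ=0$. For small $\varepsilon>0$, the map $u\mapsto\varepsilon u^\circ+R_+\cN(u)$ is a contraction on a small ball of $Y$. Its fixed point is nonzero and solves \eqref{main}. The regularity follows from $(L+c_*)u\in L^q$ for $q\ge b$.
\end{proof}

\end{document}
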